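\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\re}{\mathrm{e}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\em Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf Painlev\'e V and the Laguerre weight with a jump:\\
a proof without ladder operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basor and Chen showed that the Hankel determinant and the recurrence
coefficients of the Laguerre weight with a jump are governed by a fifth
Painlev\'e equation and by its continuous and discrete $\sigma$ forms.
We give a short proof of these results.

The ladder operators and their supplementary conditions are replaced by one
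integration by parts and the observation that a certain $2\times2$ matrix is a
column times a row.
\end{abstract}

\section{Introduction}

The eigenvalues $x_1,\dots,x_n>0$ of the Laguerre unitary ensemble have a joint
density proportional to
$$
\prod_{1\le j<k\le n}(x_k-x_j)^2\prod_{l=1}^n w_0(x_l),
\qquad w_0(x):=x^{\al}\re^{-x}.
$$
Let $\theta$ be the indicator function of $(0,\infty)$. The number of
eigenvalues above $t$ is the linear statistic $\sum_k\theta(x_k-t)$, and its
distribution is generated by the average of $\prod_k(A+B\theta(x_k-t))$. Up to a
factor independent of $t$, this average is the Hankel determinant
\begin{equation}\label{Dn}
D_n(t):=\det\left(\int_0^\infty x^{i+j}w(x,t)\,dx\right)_{i,j=0}^{n-1},
\qquad w(x,t):=w_0(x)\bigl(A+B\theta(x-t)\bigr).
\end{equation}
Throughout the paper
$$
t>0,\qquad \al>-1,\qquad A\ge0,\qquad A+B\ge0,\qquad B\ne0 .
$$
The choices $(A,B)=(0,1)$ and $(1,-1)$ give the laws of the smallest and the
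largest eigenvalue.

Tracy and Widom \cite{TW} found, using Fredholm determinants, that
$$
H_n(t):=t\frac{d}{dt}\ln D_n(t)
$$
solves the Jimbo--Miwa--Okamoto $\sigma$ form \cite{JM} of Painlev\'e V. Later
derivations use Virasoro constraints \cite{ASvM}, Riemann--Hilbert problems
\cite{BD} or Okamoto's $\tau$-function theory \cite{FW}. Basor and Chen
\cite{BC} worked with the polynomials orthogonal with respect to $w$, for
$\al>0$. Their main result \cite[Theorem 8]{BC} consists of the $\sigma$ form, a
discrete $\sigma$ form in $n$, and two sets of formulas for the recurrence
coefficients in terms of $H_n$. They also identified the Painlev\'e transcendent
itself \cite[Theorem 5]{BC}.

Their method, which builds on \cite{CI,CP,Mag1}, is the most elementary earlier
one that we know. It derives ladder operators from the Christoffel--Darboux
formula, proves two supplementary conditions for their coefficients, combines
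these into a sum rule, and compares partial fractions. Min and Chen \cite{MC}
follow the same scheme for a more general weight. Forrester and Ormerod
\cite{FO} compare it with the isomonodromic method, which passes through an
equivalent sum rule. Modified ladder operators covering $-1<\al\le0$ are given
in \cite{LCX,LL}.

Here we prove both theorems without this apparatus. Their nonlinear content lies
in two quadratic relations, one attached to the point $x=t$ and one to $x=0$.
The first holds because evaluation at $t$ defines a bilinear form of rank one.
The second is what the sum rule is needed for in \cite{BC}. Our observation is
that it holds for nearly the same reason as the first: after one entry is
corrected, the corresponding $2\times2$ matrix is again a column times a row.
The only facts we assume are the textbook formulas (\ref{rec}) and (\ref{std})
below.

The rank one condition is proved in section {\bf 2}. In section {\bf 3} we read
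off five identities for the recurrence coefficients and the auxiliary
quantities $R_n$, $r_n$ of \cite{BC}. In section {\bf 4} we differentiate in $t$
and eliminate. The plan of that last step is due to Basor and Chen; we carry it
out in full.

\section{Two functionals and a rank one condition}

For a polynomial $f$ put $\av{f}:=\int_0^\infty f(x)w(x,t)\,dx$. Let
$$
P_n(x)=x^n+\p_nx^{n-1}+\cdots,\qquad \av{P_jP_k}=h_j\delta_{jk},\qquad h_j>0,
$$
be the monic orthogonal polynomials, with $\p_0:=0$ and $\bt_0P_{-1}:=0$. As for
any weight \cite{Sz},
\begin{gather}
xP_n=P_{n+1}+\al_nP_n+\bt_nP_{n-1},\label{rec}\\
\al_n=\p_n-\p_{n+1},\qquad \bt_n=\frac{h_n}{h_{n-1}},\qquad
D_n=h_0h_1\cdots h_{n-1},\label{std}
\end{gather}
where $D_0:=1$. These quantities are rational in the moments, and so are real
analytic in $t>0$. A prime always denotes $d/dt$.

We attach a linear functional on polynomials to each of the points $t$ and $0$:
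\begin{equation}\label{EL}
E(f):=B\,w_0(t)f(t),\qquad L(f):=\av{f-\partial_xf}-E(f).
\end{equation}

\begin{lemma}\label{parts}
For every polynomial $f$,
$$
L(xf)=\al\av{f}.
$$
\end{lemma}

\begin{pf}
The function $g:=xfw_0$ vanishes at $0$ and at $\infty$, so
$$
\int_0^\infty\bigl(A+B\theta(x-t)\bigr)\,\partial_xg\,dx=-Bg(t)=-E(xf).
$$
Now insert $\partial_xg=[\al f+\partial_x(xf)-xf]\,w_0$.
\end{pf}

The next lemma takes the place of the sum rule.

\begin{lemma}\label{rank}
For $n\ge1$,
\begin{equation}\label{outer}
\begin{pmatrix}
L(P_n^2)&L(P_nP_{n-1})-\al h_{n-1}\\
L(P_nP_{n-1})&L(P_{n-1}^2)
\end{pmatrix}
=\begin{pmatrix}P_n(0)\\ P_{n-1}(0)\end{pmatrix}
\begin{pmatrix}L(P_n)&L(P_{n-1})\end{pmatrix}.
\end{equation}
In particular the matrix on the left has determinant zero.
\end{lemma}

\begin{pf}
Write $P_j=P_j(0)+xQ_j$, where $Q_j$ is monic of degree $j-1$ and $Q_0=0$. By
Lemma \ref{parts},
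$$
L(P_jP_k)=P_j(0)L(P_k)+\al\av{Q_jP_k}.
$$
By orthogonality the last term is $0$ if $j\le k$, and is $\al h_k$ if $j=k+1$.
\end{pf}

\noindent{\bf Remark 1.} The ingredients of Lemma \ref{rank} are classical. For
$\al>0$ one has $L(f)=\al\int_0^\infty f(x)w(x,t)x^{-1}dx$, so that $L/\al$ is a
Geronimus transform of the weight and $L(P_n)/\al$ is the Cauchy transform of
$P_nw$ at the origin. Then (\ref{outer}) combines two known properties of these
Cauchy transforms: a polynomial factor of degree at most $n$ can be taken
outside, and their Casoratian with the polynomials is constant. See
\cite[Chapter 4]{VA} and \cite[Section 2]{LL}, where both properties serve to
construct the ladder operators. Used at the single point $0$, they make that
construction unnecessary.

\section{Identities for the recurrence coefficients}

Following \cite{BC}, we set $r_0:=0$ and
\begin{equation}\label{Rr}
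R_n:=\frac{E(P_n^2)}{h_n},\qquad r_n:=\frac{E(P_nP_{n-1})}{h_{n-1}}.
\end{equation}

\begin{lemma}\label{five}
For $n\ge0$,
\begin{align}
r_{n+1}+r_n&=(t-\al_n)R_n,\label{rr}\\
\al_n&=2n+1+\al+tR_n,\label{a}
\end{align}
and for $n\ge1$,
\begin{align}
\bt_n&=tr_n-\p_n,\label{b}\\
r_n^2&=\bt_nR_nR_{n-1},\label{qt}\\
(n+r_n)(n+\al+r_n)&=\bt_n(1-R_n)(1-R_{n-1}).\label{q0}
\end{align}
\end{lemma}

\begin{pf}
For (\ref{rr}), multiply (\ref{rec}) by $P_n/h_n$ and apply $E$. Equation
(\ref{qt}) says that $E(P_nP_{n-1})^2=E(P_n^2)E(P_{n-1}^2)$, which is clear.

Next, from the definition (\ref{EL}), orthogonality, and
$x\,\partial_xP_n=nP_n-\p_nx^{n-1}+\cdots$, we have
\begin{align*}
L(P_n^2)&=h_n(1-R_n),&
L(xP_n^2)&=h_n(\al_n-2n-1-tR_n),\\
L(P_nP_{n-1})&=-h_{n-1}(n+r_n),&
L(xP_nP_{n-1})&=h_{n-1}(\bt_n+\p_n-tr_n).
\end{align*}
By Lemma \ref{parts} the two values on the right are $\al h_n$ and $0$, which
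gives (\ref{a}) and (\ref{b}). With the two values on the left, the vanishing of
the determinant in Lemma \ref{rank} is (\ref{q0}).
\end{pf}

From now on we abbreviate
$$
c:=2n+\al,\qquad N:=n(n+\al).
$$
Subtracting (\ref{qt}) from (\ref{q0}) leaves
\begin{equation}\label{lin}
\bt_n(1-R_n-R_{n-1})=c\,r_n+N .
\end{equation}

\section{$P_V(0,-\al^2/2,\,2n+1+\al,\,-1/2)$ and its $\sigma$ forms}

We first express the quantities of section {\bf 3} through $H_n$.

\begin{lemma}\label{deriv}
For $n\ge0$,
\begin{equation}\label{RH}
tR_n=H_n-H_{n+1},\qquad r_n=\p_n'=H_n',
\end{equation}
and for $n\ge1$,
\begin{equation}\label{bH}
\bt_n=N+tH_n'-H_n,\qquad \bt_n(R_{n-1}-R_n)=tH_n''.
\end{equation}
\end{lemma}

\begin{pf}
If the coefficients of $f$ depend smoothly on $t$, then
$\av{f}'=\av{\partial_tf}-E(f)$. Since $\partial_tP_n=\p_n'x^{n-1}+\cdots$, the
choices $f=P_n^2$ and $f=P_nP_{n-1}$ give
$$
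h_n'=-h_nR_n,\qquad \p_n'=r_n .
$$
Hence, by (\ref{std}) and (\ref{a}),
$$
H_n=-t\sum_{j=0}^{n-1}R_j=\sum_{j=0}^{n-1}(2j+1+\al-\al_j)=N+\p_n .
$$
This proves (\ref{RH}) and turns (\ref{b}) into the first equation of
(\ref{bH}). The second is the derivative of the first, because
$\bt_n=h_n/h_{n-1}$.
\end{pf}

\noindent{\bf Remark 2.} We shall divide by $R_n$, by $1-R_n$ and, for $n\ge1$,
by $\Delta_n-c$, where
\begin{equation}\label{Delta}
\Delta_n:=t+H_{n+1}-H_{n-1}=t(1-R_n-R_{n-1}).
\end{equation}
To justify this, let $t\to\infty$ if $A>0$, and $t\to0$ if $A=0$. The moments
tend to those of a positive multiple of $w_0$, so $P_n$ tends to the monic
Laguerre polynomial, which does not vanish at $0$. In the first case
$R_n\sim C_nt^{2n+\al}\re^{-t}$ and $\Delta_n\to\infty$. In the second
$R_n\sim C_nt^{\al}$ and $\Delta_n\to0\ne c$. In both $C_n\ne0$. Being analytic,
the three divisors therefore have only isolated zeros, and formulas containing
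them are understood away from those zeros. The one exception is $1-R_n$ when
$A=\al=0$, a case outside the range of \cite{BC}; there $h_n=B\re^{-t}(n!)^2$
and $R_n\equiv1$.

\begin{theorem}[{\cite[Theorem 5]{BC}}]\label{PV}
Let $n\ge0$ and $(A,\al)\ne(0,0)$. Then
$$
S_n:=1-\frac1{R_n}=\frac{\al_n-(2n+1+\al)-t}{\al_n-(2n+1+\al)}
$$
solves $P_V(0,-\al^2/2,2n+1+\al,-1/2)$, that is,
\begin{equation}\label{pv}
S_n''=\frac{3S_n-1}{2S_n(S_n-1)}(S_n')^2-\frac{S_n'}{t}
-\frac{\al^2(S_n-1)^2}{2t^2S_n}+(2n+1+\al)\frac{S_n}{t}
-\frac{S_n(S_n+1)}{2(S_n-1)}.
\end{equation}
\end{theorem}

\begin{pf}
The two expressions for $S_n$ agree by (\ref{a}). Write $R,r,S$ for
$R_n,r_n,S_n$. From (\ref{a}), (\ref{std}), (\ref{RH}) and (\ref{rr}),
$$
(tR)'=\al_n'=r-r_{n+1}=2r+(c+1+tR-t)R .
$$
From Lemma \ref{deriv}, for $n\ge1$,
$$
tr'=\bt_n\bigl[R_{n-1}(1-R)-R(1-R_{n-1})\bigr].
$$
Using $1-R=-SR$ together with (\ref{qt}) and (\ref{q0}), these become
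\begin{equation}\label{sys}
tS'=tS+2r(S-1)^2-c(S-1),\qquad
tr'=\frac{(n+r)(n+\al+r)}{S}-Sr^2 .
\end{equation}
The second equation also holds for $n=0$, when both sides vanish. To eliminate
$r$, put
$$
Y:=\frac{tS'}{S},\qquad Z:=2r-\frac{2r+c}{S},\qquad W:=2r+\frac{2r+c}{S}.
$$
Then $(S-1)W=2c+(S+1)Z$, and (\ref{sys}) reads
$$
Y=t+(S-1)Z,\qquad 4tr'=-SZW-\frac{\al^2}{S}.
$$
Differentiating first $Z$ and then $Y$,
\begin{align*}
2tZ'&=4tr'\,\frac{S-1}{S}+(W-Z)Y=tW-ZY-\frac{\al^2(S-1)}{S^2},\\
2tY'&=2t+2SYZ+2t(S-1)Z'\\
&=2(c+1)t+(S+1)Z(Y+t)-\frac{\al^2(S-1)^2}{S^2}.
\end{align*}
Since $Z=(Y-t)/(S-1)$ and $tY'=t^2S''/S+Y-Y^2$, the last equation is (\ref{pv}).
\end{pf}

\noindent{\bf Remark 3.} In the arXiv text of \cite{BC}, the first denominator of
(\ref{pv}) is printed as $2S_n(1-S_n)$. This is a misprint: (\ref{pv}) is the
standard $P_V$ with the stated parameters, as displayed at the end of that
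paper.
\medskip

We come to the main result. Its proof does not use Theorem \ref{PV}.

\begin{theorem}[{\cite[Theorem 8]{BC}}]\label{main}
Let $n\ge1$, and recall that $H_n=t\frac{d}{dt}\ln D_n$, $c=2n+\al$,
$N=n(n+\al)$ and $\Delta_n=t+H_{n+1}-H_{n-1}$.

{\rm (i)} In terms of derivatives of $H_n$,
\begin{equation}\label{coef1}
\al_n-(c+1)=\frac{t^2H_n''+(ct-t^2)H_n'+tH_n}{2[H_n-N-tH_n']},\qquad
\bt_n-N=tH_n'-H_n,
\end{equation}
and $H_n$ solves the $\sigma$ form of Painlev\'e V,
\begin{equation}\label{sigma}
(tH_n'')^2=4(H_n')^2[H_n-N-tH_n']+[(c-t)H_n'+H_n]^2 .
\end{equation}

{\rm (ii)} In terms of shifts of $H_n$,
\begin{equation}\label{coef2}
\al_n-(c+1)=H_n-H_{n+1},\qquad
\bt_n-N=\frac{cH_n-N(H_{n+1}-H_{n-1})}{\Delta_n-c},
\end{equation}
and $H_n$ solves the discrete $\sigma$ form,
\begin{equation}\label{dsigma}
\left\{\frac{(H_n-N)\Delta_n+Nt}{\Delta_n-c}\right\}^2
=\frac{c(H_n-N)+Nt}{\Delta_n-c}\,(H_n-H_{n+1})(H_{n-1}-H_n).
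\end{equation}
\end{theorem}

\begin{pf}
(i) Put $u:=\bt_nR_n$ and $v:=\bt_nR_{n-1}$. By (\ref{lin}), (\ref{qt}) and Lemma
\ref{deriv},
$$
v+u=(t-c)H_n'-H_n,\qquad v-u=tH_n'',\qquad uv=\bt_n(H_n')^2,
$$
where $\bt_n=N+tH_n'-H_n>0$. The identity $(v-u)^2=(v+u)^2-4uv$ is
(\ref{sigma}). Solving the two linear equations for $u$ and using
$\al_n-(c+1)=tu/\bt_n$ gives (\ref{coef1}).

(ii) The formula for $\al_n$ follows from (\ref{a}) and (\ref{RH}). By
(\ref{lin}), (\ref{Delta}) and Lemma \ref{deriv}, the quantities $\bt_n$ and
$tr_n$ satisfy the linear system
$$
\Delta_n\bt_n-c\,tr_n=Nt,\qquad tr_n-\bt_n=H_n-N,
$$
whose solution is
$$
\bt_n=\frac{c(H_n-N)+Nt}{\Delta_n-c},\qquad
tr_n=\frac{(H_n-N)\Delta_n+Nt}{\Delta_n-c}.
$$
Subtracting $N$ from the first expression completes (\ref{coef2}). Finally,
(\ref{dsigma}) is (\ref{qt}) in the form $(tr_n)^2=\bt_n(tR_n)(tR_{n-1})$.
\end{pf}

The difference system and the Toda equation of \cite[Theorems 1 and 4]{BC} come
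at no extra cost. Inserting (\ref{a}) into (\ref{rr}), and (\ref{qt}) into
(\ref{lin}), we get
$$
r_{n+1}+r_n=R_n(t-c-1-tR_n),\qquad
r_n^2(1-R_n-R_{n-1})=R_nR_{n-1}(c\,r_n+N),
$$
while the first equation of (\ref{bH}) says that
$t^2(\ln D_n)''=D_{n+1}D_{n-1}/D_n^2-N$.

We close by locating the saving. In \cite{BC} the identities of Lemma \ref{five}
rest on the Christoffel--Darboux formula, the ladder operators, the conditions
$(S_1)$ and $(S_2)$, the sum rule $(S_2')$, the evaluation of the ladder
coefficients, and the partial fraction expansions (3.11) and (3.12) of that
paper. Here Lemmas \ref{parts} and \ref{rank} replace all of these steps, and
they apply to every $\al>-1$ without modification.

\begin{thebibliography}{99}

\bibitem{ASvM} M. Adler, T. Shiota and P. van Moerbeke, Random matrices, vertex
operators and the Virasoro algebra, Phys. Lett. A {\bf 208} (1995), 67--78.

\bibitem{BC} E. Basor and Y. Chen, Painlev\'e V and the distribution function of
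a discontinuous linear statistic in the Laguerre unitary ensembles, J. Phys. A
{\bf 42} (2009), 035203; arXiv:0807.4758.

\bibitem{BD} A. Borodin and P. Deift, Fredholm determinants, Jimbo--Miwa--Ueno
$\tau$-functions, and representation theory, Comm. Pure Appl. Math. {\bf 55}
(2002), 1160--1230.

\bibitem{CI} Y. Chen and M. E. H. Ismail, Ladder operators and differential
equations for orthogonal polynomials, J. Phys. A {\bf 30} (1997), 7817--7829.

\bibitem{CP} Y. Chen and G. Pruessner, Orthogonal polynomials with discontinuous
weights, J. Phys. A {\bf 38} (2005), L191--L198.

\bibitem{FO} P. J. Forrester and C. M. Ormerod, Differential equations for
deformed Laguerre polynomials, arXiv:0902.4064.

\bibitem{FW} P. J. Forrester and N. S. Witte, Application of the $\tau$-function
theory of Painlev\'e equations to random matrices: $P_V$, $P_{III}$, the LUE, JUE
and CUE, Comm. Pure Appl. Math. {\bf 55} (2002), 679--727.

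\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear
ordinary differential equations with rational coefficients II, Physica D {\bf 2}
(1981), 407--448.

\bibitem{LCX} S. Lyu, Y. Chen and S.-X. Xu, Laguerre unitary ensembles with jump
discontinuities, PDEs and the coupled Painlev\'e V system, arXiv:2202.00943.

\bibitem{LL} S. Lyu and Y. Lyu, Ladder operators for Laguerre-type and
Jacobi-type orthogonal polynomials, arXiv:2508.01722.

\bibitem{Mag1} A. P. Magnus, Painlev\'e-type differential equations for the
recurrence coefficients of semi-classical orthogonal polynomials, J. Comput.
Appl. Math. {\bf 57} (1995), 215--237.

\bibitem{MC} C. Min and Y. Chen, Painlev\'e V, Painlev\'e XXXIV and the
degenerate Laguerre unitary ensemble, arXiv:1901.00318.

\bibitem{Sz} G. Szeg\H{o}, {\em Orthogonal Polynomials}, Amer. Math. Soc.
Colloq. Publ. {\bf 23}, 1939.

\bibitem{TW} C. A. Tracy and H. Widom, Fredholm determinants, differential
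equations and matrix models, Comm. Math. Phys. {\bf 163} (1994), 33--72.

\bibitem{VA} W. Van Assche, {\em Orthogonal Polynomials and Painlev\'e
Equations}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
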